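\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Dc}{\mathcal D}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\nul}{null}

\title{\scshape Packing and covering for families of infinite trees of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowler and Carmesin proved the Packing/Covering Conjecture for two matroids built by 2-sums along a common tree, with Borel sets of ends. We prove it for any finite number of such matroids, with no relation between their sets of ends. Moreover, one of the matroids may be glued along separations of any bounded order, if its pieces are represented over a finite field.
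\end{abstract}

\section{Introduction}

Nash-Williams proposed an infinite version of Edmonds' Intersection Theorem \cite{AZ}: two matroids $M$ and $N$ on a set $E$ should have a common independent set $J_M\mathbin{\dot\cup}J_N$ with $\cl_M(J_M)\cup\cl_N(J_N)=E$. This statement implies the infinite Menger theorem of Aharoni and Berger \cite{AB,ACF}.

Bowler and Carmesin \cite{BC:PC} recast it as a statement about families. A \emph{packing} for a family $(M_i)$ of matroids on $E$ is a family of disjoint spanning sets, one for each $M_i$. A \emph{covering} is a family of independent sets, one for each $M_i$, with union $E$.

\begin{con}[Packing/Covering]\label{pc}
For every family $(M_i)$ of matroids on $E$ there is a partition $E=P\mathbin{\dot\cup}Q$ such that the restrictions $M_i|P$ have a packing and the contractions $M_i.Q$ have a covering.
\end{con}

A pair $(M,N)$ has Nash-Williams' property if and only if $(M,N^*)$ satisfies Packing/Covering. Jo\'o \cite{J1,J2} proved Conjecture~\ref{pc} on countable ground sets for matroids that are direct sums of a finitary and a cofinitary matroid. The unrestricted conjecture has recently been disproved \cite{OAI}, so the problem is to find the classes for which it holds.

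A large supply of matroids outside Jo\'o's class comes from gluing finite matroids along an infinite tree and prescribing which ends the circuits may use. In \cite{BC:int}, Bowler and Carmesin prove the conjecture for \emph{two} such matroids on a common tree, both glued by \emph{2-sums}; see \cite{C} for a variant. Their proof rests on a case analysis, and they report that a direct extension to larger overlaps produces too many cases. We give a different proof, which extends their theorem in both respects.

\section{Overview of the results}

For a locally finite graph $G$ and a Borel set $\Psi$ of its ends, the topological circles that use only ends in $\Psi$ give the circuits of a matroid $M_\Psi(G)$ \cite{BC:det}.

\begin{thm}\label{graphs}
Let $G$ be a locally finite graph with a tree-decomposition into finite parts of adhesion at most $2$. For any Borel sets $\Psi_1,\dots,\Psi_k$ of ends, the family $(M_{\Psi_1}(G),\dots,M_{\Psi_k}(G))$ satisfies Packing/Covering.
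\end{thm}

As in \cite{BC:int}, this is a special case of a result on trees of matroids, obtained by gluing the cycle matroids of the torsos. The terms in that result are defined in Section~\ref{prelims}.

\begin{thm}\label{trees}
Let $\Tc_1,\dots,\Tc_k$ be trees of finite matroids on the same tree, with the same real edges at each node. Suppose that $\Tc_2,\dots,\Tc_k$ have overlap $1$, and that $\Tc_1$ either has overlap $1$ or is represented over a finite field and has bounded overlap. Then for any Borel sets $\Psi_1,\dots,\Psi_k$ of ends, the matroids $M_{\Psi_i}(\Tc_i)$ satisfy Packing/Covering.
\end{thm}

The main theorem of \cite{BC:int} is the case where $k=2$ and both overlaps are $1$. The usual reduction from families to pairs does not give larger $k$ from it, because it produces a direct sum of overlap $k$ whose summands have different sets of ends. Already for $k=2$, Theorem~\ref{trees} and duality give Nash-Williams' property when just one of the two trees has overlap $1$.

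We actually prove the slightly stronger Theorem~\ref{main}. It allows several trees of large overlap if they share their set of ends. It also allows unbounded overlap in many cases, for instance if all the $\Psi_i$ are $F_\sigma$ or $G_\delta$. We have not been able to treat two trees of large overlap with different sets of ends; see Section~\ref{final}.

\section{Overview of the proof}

As in \cite{BC:int}, we express the problem by a game and use Borel determinacy. Our first step is to show that a counterexample can be made topologically simple. If Packing/Covering fails, the player who doubts it has a winning strategy. We prune this strategy so that only finitely many plays matter along each end. The pruned strategy still wins after the $\Psi_i$ are replaced by sets that are constant on each of countably many $G_\delta$ sets covering the ends. The pruning adapts the lexicographic profiles of Fogarty, Kupferman, Vardi and Wilke \cite{FKVW} from automata theory.

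The second step removes these $G_\delta$ sets one at a time. Its outline follows Jo\'o's proof for finitary matroids \cite{J1}. We try to build a covering in stages, and if some stage cannot be completed we build a wave instead. Here, however, a stage deals with an entire infinite subtree, and the infinitely many branches leaving it have to be prepared beforehand. The main point is that each branch can be prepared in a way that is optimal for all possible behaviours of the rest of the tree at once.

Section~\ref{prelims} contains the background and the precise statement. The game is defined in Section~\ref{game}, and the first step is carried out in Section~\ref{prune}. The second step occupies Section~\ref{core}, apart from two lemmas that are proved in Section~\ref{tech}.

\section{Preliminaries}\label{prelims}

Matroids are as in \cite{axioms}, and all ground sets are countable. The \emph{nullity} $\nul_M(X)\in\mathbb N\cup\{\infty\}$ is the number of elements of $X$ outside a base of $X$. For disjoint $X$ and $Z$, the \emph{local connectivity} $\sqcap_M(X,Z)$ is the nullity in $M/Z$ of a base of $X$. We use the following standard facts freely; see \cite{BW} for connectivity. We have
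\[
\nul_M(X\cup Z)=\nul_M(Z)+\nul_{M/Z}(X),\qquad \nul_{M/Z}(X)=\nul_M(X)+\sqcap_M(X,Z).
\]
Local connectivity is symmetric, and does not decrease when the closure of an argument grows. If $C$ is a circuit, then $C\sm Z$ is a union of circuits of $M/Z$. If $X\triangle X'$ is finite, then the rank difference $r(X')-r(X)$ is a well-defined integer.

\subsection{Waves and splits}

Let $(M,N)$ be a pair of matroids on $E$. A \emph{wave} is a set $W$ such that $(M|W,N|W)$ has a packing. The pair is \emph{loose} if it has no nonempty wave. If $W$ is a wave, then $W\sm Z$ is a wave for $(M/Z,N/Z)$. The union of all waves is a wave, and contracting it leaves a loose pair \cite[Section 4]{BC:PC}.

A \emph{split} is a partition $(X,Y)$ of $E$. A \emph{finite change} moves finitely many elements between $X$ and $Y$. Its \emph{gain} is the resulting increase of $r_M(X)+r_N(Y)$. The split is \emph{optimal} if no finite change has positive gain. A \emph{wave of the split} is a set $V\se\cl_M(X\cap V)\cap\cl_N(Y\cap V)$.

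\begin{lem}\label{chains}
Let $V$ be a wave of a split $(X,Y)$.
\begin{enumerate}
\item[(a)] If the split is not optimal, there is a finite change outside $V$ of positive gain under which neither $\cl_M(X)$ nor $\cl_N(Y)$ loses an element.
\item[(b)] The split is optimal if and only if it has a wave $W\supseteq V$ such that $X\sm W$ is independent in $M/W$ and $Y\sm W$ is independent in $N/W$.
\item[(c)] In (b), $W$ can be chosen with the following property. Whenever $M=M^+\backslash y$ and $y\notin\cl_{M^+}(W)$, there is a split $(X_0,Y_0)$ of $E\sm W$ with $X_0+y$ independent in $M^+/W$ and $Y_0$ independent in $N/W$.
\end{enumerate}
In particular, $(M,N)$ satisfies Packing/Covering if and only if it has an optimal split.
\end{lem}

\begin{proof}
Choose bases $I$ of $X$ and $J$ of $Y$ that include bases of $X\cap V$ and $Y\cap V$. Draw an arc from each element to the other elements of its fundamental circuits with respect to $I$ and $J$, where these exist. Call an element \emph{free} if it lies outside $\cl_M(I)\cap\cl_N(J)$. Let $W$ be the set of elements from which no free element can be reached. Then $W$ is a wave of the split and includes $V$.

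If $E\sm(I\cup J)\se W$, then $W$ is as in (b). Otherwise take a shortest path from an element $z\notin I\cup J$ to a free element $f$; it avoids $W$. Exchanging along it gives disjoint independent sets with the same closures as $I$ and $J$ and with union $(I\cup J)+z-f$ \cite[Lemma 2.5]{BC:PC}. Adding $f$ to one that does not span it gives a change as in (a).

If $W$ is as in (b), then a finite change increases $r_M(X)$ by at most the net number of elements added to $X\sm W$, and likewise for $Y$. So its gain is at most $0$.

For (c), there is nothing to do unless $I$ spans $y$. In that case the fundamental circuit of $y$ contains an element of $E\sm W$, so there is a path from $y$ to a free element. Contract $W$, regard $y$ as a loop of $N$, and exchange along a shortest such path.
\end{proof}

\subsection{Trees of matroids}

Fix a locally finite rooted tree $T$ with end space $\Omega$. The subtree consisting of a node $t$ and its descendants is $T^t$, and the parent of $t$ is $t^-$.

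A \emph{tree of matroids} $\Tc$ has a finite matroid at each node. Its elements are \emph{real edges}, which belong to this node alone, and \emph{dummy edges}, each shared with one neighbour. The \emph{overlap} at an edge of $T$ is the number of dummy edges shared across it. We consider two sorts.
\begin{itemize}
\item In a tree of \emph{overlap $1$}, all overlaps are $1$ and the matroids are arbitrary. A \emph{pattern} at $t$ is the characteristic vector of a circuit at $t$, and a \emph{copattern} is that of a cocircuit.
\item In a \emph{represented} tree, the matroid at each node $t$ is given by a subspace $V(t)$ over a fixed finite field, and its circuits are the minimal nonempty supports in $V(t)$. A \emph{pattern} is a vector of $V(t)$, and a \emph{copattern} is a vector of $V(t)^\perp$.
\end{itemize}
The \emph{signal} of a pattern on an incident edge of $T$ is its restriction to the dummy edges shared across that edge. A \emph{precircuit} consists of a subtree $S$ and a pattern at each node of $S$, such that signals agree along the edges of $S$ and are nonzero precisely on those edges. It is a \emph{$\Psi$-precircuit} if all ends of $S$ lie in $\Psi$. Its \emph{underlying set} consists of the real edges in the supports of its patterns. Precocircuits are defined in the same way from copatterns.

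\begin{thm}[\cite{BC:det}, see also \cite{BC:trees}]\label{psimat}
Let $\Tc$ be of either sort and let $\Psi\se\Omega$ be Borel. Then there is a matroid $M_\Psi(\Tc)$ on the real edges such that every circuit underlies a $\Psi$-precircuit, and the underlying set of every $\Psi$-precircuit is a union of circuits. The same holds for cocircuits and $(\Omega\sm\Psi)$-precocircuits.
\end{thm}

We isolate the properties of these matroids that we need. Suppose that each element of a set $E$ sits at a node of $T$, finitely many at each node. Write $E(U)$ for the set of elements at the nodes of $U$, and put $E^t=E(T^t)$ and $O^t=E\sm E^t$. For $Z\se E$, let $\partial Z$ be the set of ends $\omega$ such that $Z$ meets $E^t$ for every $t$ on the ray from the root to $\omega$. This set is closed, and it is empty only if $Z$ is finite.

\begin{dfn}
A matroid $M$ on $E$ is a \emph{strand for $\Psi$} if
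\begin{enumerate}
\item $\partial C\se\Psi$ for each circuit $C$, and $\partial D\cap\Psi=\emptyset$ for each cocircuit $D$;
\item for each $t$ there are only finitely many matroids $(M/Z)|E^t$ with $Z\se O^t$.
\end{enumerate}
It is \emph{narrow} if $\sqcap(E^t,O^t)\le1$ for all $t$.
\end{dfn}

If $\sqcap(E^t,O^t)\ge n$, then $\sqcap(E^t,Z)$ takes all the values $0,\dots,n$, and these give different matroids in the second condition. So $\sqcap(E^t,O^t)$ is finite in every strand. Minors and finite direct sums of strands for $\Psi$ are strands for $\Psi$, and their duals are strands for $\Omega\sm\Psi$. Minors and duals of narrow strands are narrow.

The matroid $M_\Psi(\Tc)$ is a strand for $\Psi$. Indeed, $(M/Z)|E^t$ depends only on which signals on $t^-t$ can be completed outside $T^t$ using real edges from $Z$. For overlap $1$ there are two possibilities, so the strand is narrow.

Let $M$ be narrow. We say that $Z\se E^t$ \emph{feeds} $M$ (at $t$) if $\sqcap(Z,O^t)=1$. Equivalently, some circuit meets both $O^t$ and $E^t$, and meets $E^t$ within $Z$. The matroid $(M/Z)|O^t$ is $M.O^t$ if $Z$ feeds $M$ and is $M|O^t$ otherwise, and the same holds with the sides exchanged.

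If $\sqcap(E^t,O^t)=1$, choose $Z_0+p\se O^t$ with $\sqcap(E^t,Z_0)=0$ and $\sqcap(E^t,Z_0+p)=1$. Put $M^t=(M/Z_0)|(E^t+p)$ and call $p$ its \emph{basepoint}. Then $M^t\backslash p=M|E^t$ and $M^t/p=M.E^t$, and $Z$ feeds $M$ if and only if it spans $p$ in $M^t$. If $\sqcap(E^t,O^t)=0$, put $M^t=M|E^t$, with no basepoint.

\begin{lem}\label{feed}
If $Z\se E^t$ feeds a narrow strand, then $Z$ meets every cocircuit $D$ that meets both $E^t$ and $O^t$.
\end{lem}

\begin{proof}
An element of $D\cap E^t$ is spanned by $(E^t\sm D)\cup O^t$ but not by $E^t\sm D$. Hence $\sqcap(E^t\sm D,O^t)<\sqcap(E^t,O^t)=1$.
\end{proof}

Call sets $\Psi_1,\dots,\Psi_k\se\Omega$ \emph{simple on} $\Theta\se\Omega$ if $\Theta$ can be covered by countably many $G_\delta$ sets on which they are \emph{constant}. This means that each of these $G_\delta$ sets is included in or disjoint from each $\Psi_i$. It holds whenever $\Theta$ is countable, and whenever every $\Psi_i$ is both $G_{\delta\sigma}$ and $F_{\sigma\delta}$. We can now state our result in full.

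\begin{thm}\label{main}
Let $\Tc_1,\dots,\Tc_k$ be trees of matroids on $T$ with the same real edges at each node, each of overlap $1$ or represented. Let $\Psi_1,\dots,\Psi_k\se\Omega$ be Borel, with the same set for all those $\Tc_i$ that do not have overlap $1$. Suppose that the $\Psi_i$ are simple on the set $\Theta$ of ends along which the largest overlap tends to infinity. Then the matroids $M_{\Psi_i}(\Tc_i)$ satisfy Packing/Covering.
\end{thm}

Theorem~\ref{trees} follows, since $\Theta=\emptyset$ there. The proof passes through a special case.

\begin{prop}\label{simple}
Theorem~\ref{main} holds if the $\Psi_i$ are simple on all of $\Omega$.
\end{prop}

\section{The Packing/Covering game}\label{game}

Fix $\Tc_i$ and $\Psi_i$ as in Theorem~\ref{main}. A \emph{kind} is a pair $(i,+)$ or $(i,-)$. The patterns of kind $(i,+)$ are the patterns of $\Tc_i$, and those of kind $(i,-)$ are its copatterns. The \emph{type} of an end $\omega$ is $\{i:\omega\in\Psi_i\}$. A type $\sigma$ \emph{forbids} $(i,+)$ for $i\notin\sigma$, and $(i,-)$ for $i\in\sigma$.

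A \emph{labelling} gives each real edge a colour in $\{1,\dots,k\}$ and puts it on the packing side or the covering side.
\begin{itemize}
\item An edge of colour $i$ on the packing side is \emph{usable} for $(i,+)$ and \emph{demands} $(j,+)$ for all $j\ne i$.
\item An edge of colour $i$ on the covering side \emph{demands} $(i,-)$ and is \emph{usable} for $(j,-)$ for all $j\ne i$.
\end{itemize}
A demand of $x$ for $(j,+)$ is \emph{met} if some circuit of $M_{\Psi_j}(\Tc_j)$ consists of $x$ and edges usable for $(j,+)$. For $(j,-)$ we ask for a cocircuit instead. Packing/Covering says precisely that some labelling has all its demands met.

A \emph{claim} at $t$ is a kind together with a nonzero signal on $t^-t$. A \emph{position} consists of a node $t$, a list $\Uc$ of distinct claims at $t$, and a set $\Dc$ of claims at $t$. We call the members of $\Uc$ \emph{upper claims}. They assert that the signal can be completed inside $T^t$, whereas those in $\Dc$ assert that it can be completed outside.

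The game is played by Builder and Challenger. It starts at the root, with no claims. In each round Builder labels the real edges at the current node $t$ and chooses sets $\Uc_c$ and $\Dc_c$ of claims at each child $c$. He also chooses the following patterns at $t$:
\begin{enumerate}
\item for each claim in $\Uc$, one of its kind with its signal on $t^-t$;
\item for each claim in any $\Dc_c$, one of its kind with its signal on $tc$;
\item for each demand of a real edge $x$ at $t$, one of the demanded kind with $x$ in its support.
\end{enumerate}
Apart from the prescribed signal or edge, a chosen pattern may contain only real edges usable for its kind, and only nonzero signals that, with its kind, are in $\Dc$ or in the relevant $\Uc_c$.

Challenger then picks a child $c$. If the pattern chosen for $u\in\Uc$ has nonzero signal on $tc$, the resulting member of $\Uc_c$ is the \emph{successor} of $u$. We list $\Uc_c$ by putting the successors first, in the order of their earliest predecessors, and then the other claims in some fixed order. The new position is $(c,\Uc_c,\Dc_c)$.

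A player who cannot move loses. A \emph{thread} of an infinite play is an infinite sequence of upper claims, each the successor of the one before. Builder wins an infinite play if the type of its end does not forbid the kind of any thread. This condition is Borel, so the game is determined \cite{Martin}.

\begin{lem}\label{builder}
The matroids $M_{\Psi_i}(\Tc_i)$ satisfy Packing/Covering if and only if Builder has a winning strategy.
\end{lem}

\begin{proof}
A winning strategy reaches each node by a unique play, and so gives a labelling of all real edges. Given a demand, start with its pattern from 3 and follow the nonzero signals outwards, using the patterns from 1 and 2. This yields a precircuit or precocircuit in which every ray eventually follows a thread. By Theorem~\ref{psimat} the demand is met.

Conversely, take a labelling whose demands are met. At each node let Builder make all true assertions, where a completion must use only usable edges and ends that do not forbid its kind. Patterns for 2 and 3 then exist. For 1, fix a completion of each upper claim at each node, and enumerate these completions in a sequence. For an upper claim at $t$, use the pattern at $t$ of the first completion of that kind which has the claimed signal on $t^-t$. Along a thread the number of this completion never increases. So the thread eventually stays in one completion, and its end does not forbid its kind.
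\end{proof}

\section{Pruning a strategy}\label{prune}

In this section we deduce Theorem~\ref{main} from Proposition~\ref{simple}. Suppose that Packing/Covering fails, and let $\tau$ be a winning strategy for Challenger.

The \emph{priority} of a round is the largest $j$ such that each of the first $j$ upper claims has a successor in the same place of the next list. Along a thread the place in the list never increases. If it stays at $j$ in some round, that round has priority at least $j$. So the kinds of threads are exactly the eventual kinds of the $j$th upper claims, for those $j\ge1$ such that almost all rounds have priority at least $j$.

For a play $h$, let $p_j(h)$ be the binary word with a $1$ for each round of priority less than $j$. The \emph{profile} of $h$ is $(p_1(h),p_2(h),\dots)$. We compare profiles of plays of equal length at the first $j$ where they differ, and compare the two words there lexicographically.

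We define the \emph{kept} plays recursively, starting with the empty play. Extend the kept plays of $n$ rounds in all possible ways by a move of Builder and the reply given by $\tau$. For each position reached, keep one of these extensions with greatest profile. An infinite play is kept if all its initial segments are. Kept plays follow $\tau$, and at most one ends in each position.

Let $\tau'$ be the strategy that answers a move as $\tau$ would after the kept play ending in the current position. By construction such a kept play always exists when Challenger follows $\tau'$.

\begin{lem}\label{dominate}
For each infinite play $\pi$ following $\tau'$ there is an infinite kept play $\pi^*$ along the same ray such that every kind of a thread of $\pi^*$ is the kind of a thread of $\pi$.
\end{lem}

\begin{proof}
Let $h_n$ be the kept play ending where $\pi$ is after $n$ rounds. By K\"onig's Lemma there is an infinite kept play $\pi^*$ each of whose initial segments begins infinitely many $h_n$. Let $b_i(n)$ be the letter of $p_i(\pi)$ for round $n+1$. The profile of $h_{n+1}$ is at least the profile obtained by appending $b_i(n)$ to each $p_i(h_n)$.

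Suppose that all rounds of $\pi^*$ after the $m$th have priority at least $j$. We show by induction on $i\le j$ that, for all large $n$, the word $p_i(h_n)$ is an initial segment of $p_i(\pi^*)$ and $b_i(n)=0$.

By the induction hypothesis, for large $n$ the two profiles just compared agree in their first $i-1$ words. So $p_i(h_{n+1})\ge p_i(h_n)b_i(n)$ from some point on. From then on the initial segments of the words $p_i(h_n)$ of any fixed length are nondecreasing, and so they converge to that of $p_i(\pi^*)$. Thus for large $n$ the word $p_i(h_n)$ is at most the corresponding initial segment of $p_i(\pi^*)$ and agrees with it in the first $m$ places. Since $p_i(\pi^*)$ is $0$ after those places, the two are equal. This in turn forces $b_i(n)=0$.

Now take a large $n$ such that $h_n$ shares its first $m$ rounds with $\pi^*$. Its later rounds have priority at least $j$. So its final $j$th upper claim has the same kind as the eventual $j$th upper claim of $\pi^*$. This claim is also the $j$th upper claim of $\pi$ after $n$ rounds. It lies on a thread of $\pi$, since all later rounds of $\pi$ have priority at least $j$.
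\end{proof}

\begin{proof}[Proof that Proposition~\ref{simple} implies Theorem~\ref{main}]
Let $\sigma$ be the type of some end and let $n\in\mathbb N$. Let $G_{n,\sigma}$ be the set of ends $\omega$ such that every infinite kept play along $\omega$ has a thread, starting by round $n$, of a kind forbidden by $\sigma$. The infinite kept plays form a compact metrisable space. Those without such a thread form an open, hence $\sigma$-compact, subset. The ends of these plays therefore form an $F_\sigma$ set, and $G_{n,\sigma}$ is $G_\delta$.

Let $\omega\notin\Theta$ have type $\sigma$. The number of positions at a node $t$ is bounded in terms of the overlaps at $t^-t$. So it is below a fixed bound at infinitely many nodes of the ray to $\omega$. Hence there are only finitely many infinite kept plays along $\omega$. Challenger wins all of them, so $\omega\in G_{n,\sigma}$ for some $n$.

Add the nonempty $G_\delta$ sets covering $\Theta$, each with the common type of its ends. We obtain $G_\delta$ sets $G_1,G_2,\dots$ covering $\Omega$ and types $\sigma_1,\sigma_2,\dots$ such that every infinite kept play along an end in $G_j$ has a thread of a kind forbidden by $\sigma_j$.

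Give each end the new type $\sigma_j$, for the least $j$ with that end in $G_j$. This defines Borel sets $\Psi_i'$. They are simple on $\Omega$, since $G_j\sm\bigcup_{l<j}G_l$ is a countable union of $G_\delta$ sets. As each $\sigma_j$ was the type of an end, $\Psi_i=\Psi_l$ implies $\Psi_i'=\Psi_l'$. By Lemma~\ref{dominate}, $\tau'$ is winning in the game for the $\Psi_i'$. This contradicts Lemma~\ref{builder} and Proposition~\ref{simple}.
\end{proof}

\section{Main result}\label{core}

It remains to prove Proposition~\ref{simple}. Fix $G_\delta$ sets $G_1,G_2,\dots$ covering $\Omega$ on which the $\Psi_i$ are constant. From now on, all strands are strands for sets that are constant on every $G_j$.

A \emph{system} is a pair $(M,N)$ on a common ground set in which both matroids are finite direct sums of strands, and at most one of all these strands is not narrow. Taking minors of $M$ and $N$ with a common ground set gives another system.

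By \cite[Proposition 3.8]{BC:PC}, matroids $M_1,\dots,M_k$ on $E$ satisfy Packing/Covering if and only if a certain pair on $E\times\{1,\dots,k\}$ does. This pair consists of $\bigoplus_iM_i$ and the direct sum of the circuits $\{x\}\times\{1,\dots,k\}$. In our case it is a system, because the summands not of overlap $1$ together form one strand.

Call a closed set $K\se\Omega$ \emph{good} if every system whose ground set $E$ has $\partial E\se K$ satisfies Packing/Covering. The empty set is good, by the finite Packing/Covering theorem \cite{BC:PC}.

\begin{lem}\label{glue}
Let $K$ be closed and let $G$ be one of the $G_j$. If every closed subset of $K\sm G$ is good, then $K$ is good.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{simple}]
Suppose that $\Omega$ is not good. By Lemma~\ref{glue} there is a decreasing sequence of closed sets, none of them good, of which the $j$th avoids $G_j$. Their intersection is empty. By compactness one of them is empty, and so it is good, a contradiction.
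\end{proof}

The rest of the proof is devoted to Lemma~\ref{glue}. Fix $K$ and $G$ as there, and consider only ground sets $E$ with $\partial E\se K$. Write $K\sm G$ as the union of closed sets $K_0\se K_1\se\cdots$. Let $T_n$ be the union of the rays from the root to the ends in $K_n$.

A set $Z\se E$ is \emph{small} if $\partial Z\cap G=\emptyset$. A subtree is \emph{small} if all its ends lie in $K\sm G$. The \emph{sides} of a subtree $U$ rooted at $t$ are the roots of the components of $T^t-U$. We allow $U$ to be empty, in which case its only side is $t$. Attaching a small subtree at each side of a small subtree gives a small subtree.

\subsection{Normal systems and arenas}

A system $(M,N)$ is \emph{normal} if all strands of $M$ are narrow, all cocircuits of $M$ are small, and all circuits of $N$ are small.

It suffices to treat normal systems. Indeed, Packing/Covering is invariant under dualising both matroids. So we may assume that a strand which is not narrow, if there is one, has its set of ends disjoint from $G$. The property depends only on the collection of strands, each element lying in two of them. Move to $N$ the strands whose sets of ends avoid $G$, and move the others to $M$. If an element $x$ now lies in two strands of the same matroid, give each its own copy of $x$, and put a circuit on the two copies in the other matroid. These circuits form at most two new narrow strands, and the new system is normal.

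A solution for the new system gives one for the old, if we put $x$ on the packing side just when both copies are there. In that case the new circuit uses a copy, so at most one old strand uses $x$. In the other case, a copy on the packing side is used by the new circuit, and some copy on the covering side is covered by its old strand.

\begin{lem}\label{local}
Let $(M,N)$ be a system on $E=E^t$, and let $U$ be a small subtree rooted at $t$. For each side $d$ let $\chi_d$ be a split of $(M|E^d,N|E^d)$ whose parts both have finite nullity or both have finite corank. Then $(M,N)$ has an optimal split that induces a finite change of each $\chi_d$.
\end{lem}

\begin{proof}
Fix $d$. There are finitely many pairs $((M/Z)|E^d,(N/Z')|E^d)$ with $Z,Z'\se O^d$. In each of them the gains of the finite changes of $\chi_d$ are bounded, so we can choose a best change. Let $Z_d\se E^d$ be a finite set containing all elements moved by the chosen changes.

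Freeze the rest of each $E^d$: contract each element in the matroid to which $\chi_d$ assigns it, and delete it from the other. The ends of $U$ form a good set, so the resulting system on $E(U)\cup\bigcup_dZ_d$ has an optimal split. Extend this split by the frozen elements.

Suppose that some finite change has positive gain. Go through the finitely many sides it affects. In each, replace the current split by the chosen best one for the pair given by the current split outside that side. No replacement decreases the gain. At the end no frozen element has been moved, contrary to optimality.
\end{proof}

Let $(M,N)$ be a normal system on $E$, and let $W^t$ be the union of all waves of $(M.E^t,N.E^t)$. If $d\in T^t$, then $W^t\cap E^d\se W^d$. An \emph{arena at $t$} is a set
\[
A=E(U)\cup\bigcup_{d\text{ a side of }U}W^d,
\]
given together with the small subtree $U$ rooted at $t$. We write $A\le A'$ if the subtree of $A$ is included in that of $A'$, and then $A\se A'$.

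\begin{lem}\label{arena}
If $A\le A'$ are arenas at $t$, then the restriction of $(M/(O^t\cup A),N/(O^t\cup A))$ to $A'\sm A$ has a covering.
\end{lem}

\begin{proof}
A wave of this pair meets each side $d$ of $A$ in a wave of the contraction onto $E^d\sm W^d$, which is loose. So the pair is loose. For each side $d$ of $A'$, the set $W^d\sm A$ is a wave of the contraction onto $E^d\sm A$. Its packing gives a split with finite coranks in our pair. Now apply Lemmas~\ref{local} and~\ref{chains}(b).
\end{proof}

The next lemma makes an element permanently independent of everything that will be added later.

\begin{lem}\label{key}
Let $(M,N)$ be a loose normal system on $E$. Suppose that $M=M^+/y$, where $y$ is not a loop and $M^+$ is a finite direct sum of narrow strands with small cocircuits. Then there are an arena $A$ at the root and a covering $(X,Y)$ of $(M|A,N|A)$ with $y\notin\cl_{M^+}(X\cup(E\sm A))$.
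\end{lem}

\begin{proof}[Proof of Lemma~\ref{glue}, assuming Lemma~\ref{key}]
After contracting the union of all waves, it suffices to cover a loose normal system $(M,N)$. We construct increasing sets $A_n$, small subtrees $U_n$ with $E(U_n)\se A_n$, and increasing splits $(X_n,Y_n)$ of $A_n$ with $X_n$ independent in $M$. Put
\[
N_n=\bigoplus_{d\text{ a side of }U_n}N.(E^d\sm A_n).
\]
Then $S_n=(M/A_n,N_n)$ is a normal system, and we ensure that it is loose. We begin with everything empty.

At stage $n$, let $y$ be the first element of $X_n$ not yet treated, in a fixed enumeration of $E$. Extend $X_n$ to a base $B$ of $M|A_n$. Apply Lemma~\ref{key} to $S_n$ with
\[
M^+=(M/(B-y))|((E\sm A_n)+y).
\]
If there is no such $y$, take the empty arena instead. By Lemma~\ref{arena}, enlarge the arena and its covering until the subtree includes $U_n$, $T_n$ and all nodes of depth at most $n$. Call this subtree $U_{n+1}$. Add the arena to $A_n$ and its covering to $(X_n,Y_n)$.

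The system $S_{n+1}$ is loose, since a wave would meet each side in a wave of the contraction of $S_n$ onto that side modulo its largest wave. Moreover, $y$ is not spanned in $M$ by $(X_{n+1}-y)\cup(E\sm A_{n+1})$.

Put $X=\bigcup_nX_n$ and $Y=\bigcup_nY_n$. These sets cover $E$. Every element of $X$ is treated at some stage, so $X$ is independent in $M$.

Suppose that $Y$ includes a circuit $C$ of $N$, and that $C$ meets $E^d\sm A_n$ for a side $d$ of $U_n$. The intersection is dependent in $N_n$, whereas $Y_{n+1}\sm Y_n$ is independent there. So $C$ meets $E^{d'}\sm A_{n+1}$ for a side $d'\in T^d$ of $U_{n+1}$. Starting from $n=0$, we obtain an end in $\partial C$ that lies in no $K_n$. This is impossible, as $C$ is small.
\end{proof}

\subsection{Drafts, and the proof of Lemma~\ref{key}}

Let $M^+$, $y$ and $N$ be as in Lemma~\ref{key}. After merging a finite subtree into the root, we may assume that $y$ sits there. We count $y$ as an element of $O^t$ for every $t$, including the root. Let $M^t$ now denote the direct sum of the matroids defined before Lemma~\ref{feed} for the strands of $M^+$. It has at most one basepoint in each strand.

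\begin{dfn}
An \emph{offer} at $t$ is a pair $o=(A,P)$ of an arena at $t$ and a set $P\se A$. We put $F=A\sm P$ and $\Pi=E^t\sm F$, and we call the elements of $\Pi$ \emph{pending}. An offer $o'=(A',P')$ \emph{extends} $o$ if $A\le A'$, $P'\cap A\se P$, and some covering of $A'\sm A$ as in Lemma~\ref{arena} has $P'\sm A$ in its $M$-part.
\end{dfn}

Extension is reflexive and transitive, and it implies $F\se F'$.

A \emph{context} at $t$ is a pair $b=(L,B)$, where $L$ is a set of basepoints of $M^t$ and $B\se O^t-y$. We identify sets $B$ with the same $(N/B)|E^t$, so there are finitely many contexts. In context $b$ we consider the pair $(M^t/(\Pi\cup L),N/B)$ restricted to $F$. For a split $\chi=(X,Y)$ of $F$ put
\[
\nu_b(o,\chi)=\nul_{M^t/\Pi}(X\cup L)+\nul_{N/B}(Y).
\]
If this is finite for one context, it is finite for all, and we call $(o,\chi)$ a \emph{draft}. For a draft, the gain of a finite change in context $b$ is the decrease in $\nu_b$.

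A draft $(o,\chi)$ is \emph{stable} if, for every context $b$ and every draft $(o',\chi')$ with $o'$ extending $o$, some finite change $\tilde\chi$ of $\chi$ has $\nu_b(o,\tilde\chi)\le\nu_b(o',\chi')$. Finite changes of stable drafts are stable. The following two lemmas are proved in Section~\ref{tech}.

\begin{lem}\label{stable}
For every draft $(o,\chi)$ there is a stable draft whose offer extends $o$.
\end{lem}

\begin{lem}\label{step}
Let $(o,(X,Y))$ be a stable draft at $t$, let $V$ be a wave of $(X,Y)$ in context $(L,B)$, and let $n\in\mathbb N$. Then there are
\begin{itemize}
\item a nonempty small subtree $U'\supseteq T_n\cap T^t$ rooted at $t$, and an offer $o_d$ at each of its sides;
\item a split $(X',Y')$ of $F'=E(U')\cup\bigcup_dF_d$ that induces a stable draft with each $o_d$;
\item a set $V'\se F'$,
\end{itemize}
such that the following hold, with $\Pi'=E^t\sm F'$.
\begin{enumerate}
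\item[(i)] $V'$ is a wave of $(X',Y')$ for $(M^t/(\Pi'\cup L),N/B)$.
\item[(ii)] If $(X\cap V)\cup\Pi$ feeds a strand of $M^+$ at $t$, then so does $(X'\cap V')\cup\Pi'$.
\item[(iii)] Every circuit of $N/B$ included in $Y\cap V$ is included in $Y'\cap V'$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{key}]
As $(M,N)$ is loose, the empty set is an arena at the root. Suppose that some extension $(A,P)$ of the empty offer has a split $(X,Y)$ with $X+y$ independent in $M^+/\Pi$ and $Y$ independent in $N$. Since $P$ is independent in $M$, the split $(X\cup P,Y)$ is then the required covering. So suppose that there is no such extension. Then $E$ spans $y$ in $M^+$, and the empty draft is stable. We shall construct a wave that spans $y$.

At each stage we have a \emph{finished} subtree, a stable draft at each of its sides, and a set $V$ with a split $(X,Y)$. In each side, $V$ is included in the set $F$ of the draft, and the two splits agree on $V$. Writing $\Pi$ for the set of all pending elements, we maintain
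\begin{equation}\label{inv}
V+y\se\cl_{M^+}(X\cup\Pi)\qquad\text{and}\qquad V\se\cl_N(Y).
\end{equation}
At first the finished subtree and $V$ are empty.

A step treats one side $t$. Put $B=V\sm E^t$. Let $L$ be the set of basepoints of those strands in which $(X\cup\Pi)\sm E^t$ has local connectivity $1$ with $E^t$. Then $V\cap E^t$ is a wave of the draft at $t$ in context $(L,B)$. Apply Lemma~\ref{step} with $n$ the depth of $t$. Add $U'$ to the finished subtree, and replace the data inside $E^t$ by the new data.

The first half of \eqref{inv} is preserved, by (i) inside $E^t$ and by (ii) outside. For the second half, let $z\in B\sm Y$, and let $C\se Y+z$ be a circuit of $N$ through $z$. Then $C\cap E^t$ is a union of circuits of $N/B$, so by (iii) we still have $C\se Y+z$ after the step. Thus $B$ is still spanned, and by (i) so is the new part of $V$.

We arrange the steps in a sequence that treats every side that ever arises. Then every node is eventually finished, and nothing changes at finished nodes. Let $V_\infty$, $X_\infty$ and $Y_\infty$ be the limits. Once $z\in V_\infty\sm Y_\infty$ is finished, a circuit $C$ as above survives all later steps. So $Y_\infty$ spans $V_\infty$ in $N$.

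Suppose that some $z\in V_\infty+y$ is not spanned by $X_\infty$ in $M^+$. Then there is a cocircuit $D\ni z$ avoiding $X_\infty$. Consider a stage at which $z$ lies in no side. By \eqref{inv} there is a circuit through $z$ in $(X\cup\Pi)+z$. It meets $D$ in a second element, which cannot be finished and so lies in a side $t_1$. Hence $D$ meets $E^{t_1}$, and $(X\cup\Pi)\cap E^{t_1}$ feeds the strand of $z$ at $t_1$.

By (ii) this remains true when $t_1$ has been treated. So there is then a circuit that meets both $O^{t_1}$ and $E^{t_1}$, and meets $E^{t_1}$ within $X\cup\Pi$. By Lemma~\ref{feed}, its part in $E^{t_1}$ meets $D$, necessarily in one of the new sides $t_2$. Thus $D$ meets $E^{t_2}$, and $(X\cup\Pi)\cap E^{t_2}$ feeds the strand at $t_2$.

Continuing, we obtain nodes $t_1,t_2,\dots$ converging to an end in $\partial D$. Since $t_{j+1}\notin T_n$ when $n$ is the depth of $t_j$, this end lies in no $K_n$. But $D$ is small, a contradiction.

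Hence $V_\infty$ is a wave of $(M^+\backslash y,N)$ that spans $y$ in $M^+$. It is then also a wave of $(M,N)$, so it is empty. This makes $y$ a loop, contrary to assumption.
\end{proof}

\section{Proof of Lemmas \ref{stable} and \ref{step}}\label{tech}

Both proofs use the following way of retreating from an extension. Outside a set $V$ we keep a new split, while inside $V$ we return to an old one.

\begin{lem}\label{drop}
Let $o'$ extend $o$, let $b=(L,B)$ be a context, and let $V\se F'$. Let $(X_1,Y_1)$ be a split of $V\cap F$. Let $(X_0,Y_0)$ be a split of $F'\sm V$ such that $X_0$ is independent in $M^t/(\Pi'\cup(V\sm F)\cup X_1\cup L)$ and $Y_0$ is independent in $N/(B\cup V)$.

Then there are an extension $o''$ of $o$ with $\Pi''\se\Pi\cap(\Pi'\cup V)$ and a split $\chi''=(X_0\cup X_1,Y'')$ of $F''$ with $Y''\se Y_0\cup V$, such that
\[
\nu_b(o'',\chi'')=\nul_{M^t/\Pi''}(X_1\cup L)+\nul_{N/B}(Y_1).
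\]
\end{lem}

\begin{proof}
Let $(R,\bar R)$ be a split of $A'\sm A$ witnessing that $o'$ extends $o$. Put $A''=A'$ and $P''=P'\cup(V\cap(P\cup R))$. The same split witnesses that $o''$ extends $o$. Put $Y''=Y_0\cup Y_1\cup(V\cap\bar R)$. The set $\bar R$ is independent in $N/(O^t\cup A)$, so neither $V\cap\bar R$ nor $Y_0$ adds to the nullity of $Y_1$. Since $\Pi''\se\Pi'\cup(V\sm F)$, the set $X_0$ does not add to the nullity of $X_1\cup L$.
\end{proof}

\subsection{Proof of Lemma \ref{stable}}

Let $*=(L^*,B^*)$ be the context with all basepoints and with $B^*=O^t-y$. For any draft and any context $b=(L,B)$,
\begin{equation}\label{cost}
\nu_*-\nu_b=\nul_{M^t/(\Pi\cup X\cup L)}(L^*\sm L)+\sqcap_{N/B}(Y,B^*\sm B).
\end{equation}
This difference is bounded in terms of $t$ alone. It is monotone in the closure of $\Pi\cup X\cup L$ in $M^t$ and in the closure of $Y$ in $N/B$.

Call a draft \emph{firm} if no draft whose offer extends its own has smaller $\nu_*$. Every draft has a firm draft above it, obtained by minimising $\nu_*$. For a firm draft $(o,\chi)$ put
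\[
g_b(o,\chi)=\nu_*(o,\chi)-\min\{\nu_b(o,\tilde\chi):\tilde\chi\text{ is a finite change of }\chi\}.
\]
These numbers are bounded, by \eqref{cost} and firmness.

Let $(o,\chi)$ and $(o_2,\chi_2)$ be firm, and let $(o_1,\chi_1)$ be any draft such that $o_1$ extends $o$ and $o_2$ extends $o_1$. We claim that
\begin{equation}\label{ineq}
g_b(o_2,\chi_2)\ge\nu_*(o,\chi)-\nu_b(o_1,\chi_1).
\end{equation}

Apply Lemma~\ref{chains}(a) repeatedly to turn $\chi_2$ into a split $\chi_b$ that is optimal in context $b$. The closures only grow in context $b$, and therefore also in context $*$. So $\nu_*(o_2,\chi_b)\le\nu_*(o_2,\chi_2)$. Hence the difference \eqref{cost} for $(o_2,\chi_b)$ is at most $g_b(o_2,\chi_2)$.

Let $V$ be a wave of $\chi_b$ as in Lemma~\ref{chains}(b). Apply Lemma~\ref{drop} to the offers $o_1$ and $o_2$, with $\chi_1$ on $V\cap F_1$ and $\chi_b$ outside $V$. We get a draft $(o_3,\chi_3)$ such that $o_3$ extends $o_1$ and $\nu_b(o_3,\chi_3)\le\nu_b(o_1,\chi_1)$. Since $V$ is a wave of $\chi_b$, the two closures in \eqref{cost} for $(o_3,\chi_3)$ are included in those for $(o_2,\chi_b)$. So
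\[
\nu_*(o_3,\chi_3)\le\nu_b(o_1,\chi_1)+g_b(o_2,\chi_2).
\]
The left side is at least $\nu_*(o,\chi)$ by firmness. This proves \eqref{ineq}.

Among the firm drafts above the given one, choose $(o,\chi)$ to maximise $\sum_bg_b$. Suppose that it is not stable, as witnessed by a context $b_0$ and a draft $(o_1,\chi_1)$. Let $(o_2,\chi_2)$ be a firm draft above $(o_1,\chi_1)$. By \eqref{ineq} we have $g_{b_0}(o_2,\chi_2)>g_{b_0}(o,\chi)$. For any context $b$, applying \eqref{ineq} with a best finite change of $(o,\chi)$ as the middle draft gives $g_b(o_2,\chi_2)\ge g_b(o,\chi)$. This contradicts the choice of $(o,\chi)$. \qed

\subsection{Proof of Lemma \ref{step}}

Let $L_1$ be the set of basepoints spanned by $(X\cap V)\cup\Pi$, and put $L_0=L\sm L_1$. Then $V$ is still a wave in context $b=(L_0,B)$. By Lemma~\ref{chains}(a) we may assume, after finite changes outside $V$, that $\chi=(X,Y)$ is optimal in this context.

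Let $p\in L_1$. The wave given by Lemma~\ref{chains}(b) includes $V$, and so together with $\Pi$ it spans $p$. Hence $\chi$ is also optimal in the context $b_p=(L_0+p,B)$. By stability, every draft $(o'',\chi'')$ with $o''$ extending $o$ satisfies
\begin{equation}\label{low}
\nu_b(o'',\chi'')\ge\nu_b(o,\chi)\qquad\text{and}\qquad\nu_{b_p}(o'',\chi'')\ge\nu_b(o,\chi)+1.
\end{equation}

Let $H$ be the union of the circuits of $N/B$ included in $Y\cap V$. As $Y$ has finite nullity, finitely many circuits suffice, so $H$ is small. Choose a small subtree $U'$ rooted at $t$ that includes $t$, the subtree of $A$, the tree $T_n\cap T^t$, and all nodes carrying elements of $H$. Let $A_1$ be its arena, and let $(R,\bar R)$ be a covering of $A_1\sm A$ as in Lemma~\ref{arena}.

The offer $(A_1,P\cup R)$ extends $o$ and forms a draft with the split $(X,Y\cup\bar R)$. Intersecting with $E^d$ gives a draft with arena $W^d$ at each side $d$ of $U'$. By Lemma~\ref{stable} there is a stable draft $(o_d,\chi_d)$ above it, say with $o_d=(A_d,P_d)$. Put
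\[
o'=\Bigl(E(U')\cup\bigcup_dA_d,\ \bigcup_dP_d\Bigr).
\]
The coverings witnessing the extensions at the sides combine to show that $o'$ extends $(A_1,P\cup R)$. So $o'$ extends $o$.

Consider the pair $(M^t/(\Pi'\cup L_0),N/(B\cup H))$ restricted to $F'\sm H$. By Lemma~\ref{local} it has an optimal split inducing a finite change of each $\chi_d$. Let $W$ be a wave of this split as in Lemma~\ref{chains}(b) and (c). Obtain $(X',Y')$ by adding $H$ to the second part. Put $V'=W\cup H$ and $\Lambda=\cl_{M^t}(W\cup\Pi'\cup L_0)$.

We claim that $H\cup L_1\se\Lambda$. Suppose that $z\in H\cup L_1$ is not in $\Lambda$. By Lemma~\ref{chains}(c) there is a split $(X_0,Y_0)$ of $F'\sm V'$ with $X_0+z$ independent in $M^t/(W\cup\Pi'\cup L_0)$ and $Y_0$ independent in $N/(B\cup V')$. We apply Lemma~\ref{drop} to $o$, $o'$ and $V'$. Since $H\se Y\se F$, both $V'\sm F$ and $X\cap V'$ are included in $W$. In particular, the resulting set $\Pi''$ will be included in $\Lambda$.

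If $z\in L_1$, use the context $b_z$ and the restriction of $\chi$ to $V'\cap F$. As $z\notin\Lambda$, it adds nothing to the nullity of $X_1\cup L_0$. So $\nu_{b_z}(o'',\chi'')\le\nu_b(o,\chi)$, contrary to \eqref{low}.

If $z\in H$, use the context $b$ and the same restriction, but with $z$ moved to the first part. Again $z$ adds nothing to the nullity of that part. On the other hand, $Y-z$ has smaller nullity than $Y$ in $N/B$. So $\nu_b(o'',\chi'')<\nu_b(o,\chi)$, contrary to \eqref{low}. This proves the claim.

Now (i) follows from $H\se\Lambda$, and (iii) holds by construction. For (ii), each $p\in L_1$ is spanned by $(X'\cap V')\cup\Pi'\cup L_0$. The strand of $p$ has no other basepoint, so it does not meet $L_0$. Hence $p$ is already spanned by $(X'\cap V')\cup\Pi'$. \qed

\medskip
This completes the proof of Proposition~\ref{simple}, and hence of Theorem~\ref{main}.

\section{Concluding remarks}\label{final}

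The natural goal is Packing/Covering for represented trees with arbitrary finite overlaps and arbitrary Borel sets of ends. This would include $(M_{\Psi_1}(G),M_{\Psi_2}(G))$ for every locally finite graph $G$. We have neither proved nor refuted this. Our argument falls short of it in two separate ways.

The first concerns the last three sentences of the proof of Lemma~\ref{step}. A strand of larger overlap can supply one direction of a separation while relying on another. The new wave would then be known to supply the first direction only modulo the second. Infinitely many such changes could create a dependence along a forbidden end. Duality lets us move the strands for one set of ends into $N$, where this problem does not arise, but it does not do so for two different sets.

The second concerns ends along which the overlap tends to infinity. Infinitely many kept plays may run along such an end, and then it need not lie in any $G_{n,\sigma}$. This is the only place where the overlap has to be bounded; Sections~\ref{core} and~\ref{tech} need only that it is finite.

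Finally, we still use the determinacy of a game other than those which make the $M_{\Psi_i}(\Tc_i)$ matroids. So the question raised in \cite{BC:int} about sets of ends that are not Borel is not settled here.

\end{document}
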